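# A short proof for the most likely paths to a large mean of a reflected random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duffy and Meyn showed that a reflected random walk with negative drift most likely produces a large sample mean through one concave excursion $\psi^*$, which ends at a time $T_1$ and satisfies $\nabla I(\dot\psi^*(t))=\lambda^*(T_1-t)$. Here $I$ is the rate function of the increments. We derive their theorem from one identity, which writes the cost of any path as a constant plus non-negative terms. The identity comes from a tilt proportional to the busy time that the path has left. The proof needs no compactness, path surgery, multiplier theorem or perturbation argument, and it treats coercive and non-coercive $I$, with or without jumps, together. It also gives every optimal path explicitly, and a formula for the rate function.

## 1. Introduction

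Let $X_0,X_1,\dots$ be real random variables with negative drift. The associated reflected random walk (RRW) is defined by Lindley's recursion [8],
$$W_0=0,\qquad W_{n+1}=\max(W_n+X_n,0).$$
It models waiting times and queue lengths at a single server. The average $\overline W_n=n^{-1}\sum_{i=1}^nW_i$ is the usual simulation estimate of the steady-state mean.

A light-tailed RRW most likely reaches a high level along a piecewise linear path [1]. Large averages arise differently. Duffy and Meyn [6] obtained a large deviation principle (LDP) for $n^{-1}\overline W_n$, and their main result describes the cheapest fluid paths that enclose a given area [6, Theorems 4–6]. Their proof has four parts:

- Compactness gives an optimizer.
- A series of path modifications shows that it is one concave excursion, with at most one jump.
- A Lagrange multiplier theorem gives its differential equation.
- A further perturbation gives its terminal slope.

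Later work has mostly concerned busy periods and special models. Building on [6], Duffy and Meyn [7] expressed the most likely path to a large busy-period area as a rescaling of the cumulant generating function $\Lambda$. Their formulas are the case $h=0$ of Theorem 3 below. The M/M/1 queue is treated in [4], and powers of the RRW in [3]. For reflected Brownian motion, Arendarczyk, Dębicki and Mandjes [2] solve a finite-horizon problem by moving all idle periods to the end. Perfilev and Wachtel [9] study the area of a single excursion with an exponential tilt that decreases linearly in time. For the unreflected walk, Vysotsky [11] obtains rate functions and optimal paths for weighted sums by convex duality.

Our proof is a verification argument. It uses the linear tilt of [9], and it discards idle time as in [2]. The new step is to let the tilt depend on the competing path, so that it falls from a fixed value to zero over that path's own busy time. The pairing of the tilt with the increments then depends only on the area and the total busy time, however many excursions or jumps there are. The inequalities of Fenchel and of the arithmetic and geometric means give a sharp lower bound, and their equality cases give the whole theorem. The resulting rate function is
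$$I_{\overline W}(z)=\max_{h\ge0}\Big\{2\sqrt{z\,G(h)}-h\Big\},\qquad G(h)=\int_0^\infty\big(h-\Lambda(u)\big)^+du .$$

Section 2 recalls the LDP and the cost of a path. Section 3 states and proves the theorem. Section 4 revisits three examples from [6], and Section 5 comments on the hypotheses.

## 2. Functional LDP and the cost of a path

**Assumption 1.** The function $I:\mathbb R\to[0,\infty]$ is convex with compact level sets, and its largest zero is $-\delta<0$.

This is the stability hypothesis of [6]. It is implicit there that $-\delta$ is the largest zero, since otherwise [6, Theorem 6] would prescribe two different terminal slopes. Section 5 covers the other possibilities. We assume neither smoothness nor strict convexity. Put
$$\Lambda(u)=\sup_x\{ux-I(x)\},\qquad \bar r=\sup\{r:I(r)<\infty\},$$
$$\theta^\uparrow=\sup\{u:\Lambda(u)<\infty\},\qquad\theta^\downarrow=\sup\{u:\Lambda(-u)<\infty\}.$$
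As in [6], $I$ is called *non-coercive* if $\bar r<\infty$ and $I(\bar r)<\infty$, and *coercive* otherwise.

We use the following standard facts [10, §23].

- $\Lambda$ is convex and lower semicontinuous, and $\Lambda(0)=0$.
- $\theta^\uparrow,\theta^\downarrow>0$, because $I$ grows at least linearly.
- Fenchel's inequality $I(x)+\Lambda(u)\ge ux$ holds. Equality is equivalent to $x\in\partial\Lambda(u)$, and also to $u\in\partial I(x)$.
- In particular $\partial\Lambda(0)$ is the zero set of $I$, so the right derivative of $\Lambda$ at $0$ is $-\delta$.

A *path* is a càdlàg function $\psi$ of finite variation on $[0,1]$. We set $\psi(0-)=0$, so a non-zero initial value counts as a jump. Write
$$d\psi=\dot\psi\,dt+d\psi^\uparrow-d\psi^\downarrow,$$
where $d\psi^\uparrow$ and $d\psi^\downarrow$ are the positive and negative parts of the singular component. Lebesgue measure is denoted by $|\cdot|$, and $\infty\cdot0=0$.

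A non-negative path has *busy set* $B=\{t:\psi(t)>0\}$ and *cost*
$$J(\psi)=\int_BI(\dot\psi)\,dt+\theta^\uparrow\psi^\uparrow(1)+\theta^\downarrow\psi^\downarrow(1).$$
Set $J=\infty$ on all other functions. Every point outside $B$ is a minimum of $\psi$, so $\dot\psi=0$ almost everywhere outside $B$.

The next proposition is the contraction argument of [6, Theorem 3]. It explains the role of $J$ and is not used in Section 3. Let $x^n(t)=n^{-1}\sum_{i<\lfloor nt\rfloor}X_i$ and $w^n(t)=n^{-1}W_{\lfloor nt\rfloor}$. Give $D[0,1]$ a metric for which reflection, integration and evaluation at $1$ are continuous, such as the $J_1$ metric [12].

**Proposition 1.** *Suppose that $\{x^n\}$ satisfies the LDP with a good rate function that equals*
$$I_X(\gamma)=\int_0^1I(\dot\gamma)\,dt+\theta^\uparrow\gamma^\uparrow(1)+\theta^\downarrow\gamma^\downarrow(1)$$
*on paths and is infinite elsewhere. Then $\{w^n\}$ satisfies the LDP with rate function $J$, and $\{n^{-1}\overline W_n\}$ satisfies the LDP with rate function*
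$$I_{\overline W}(z)=\inf\Big\{J(\psi):\int_0^1\psi\,dt=z\Big\}.\tag{1}$$

*Proof.* We have $w^n=f(x^n)$ for the reflection map $f(\gamma)=\gamma+\ell$. Here $\ell$ is the unique non-decreasing function with $\ell(0-)=0$ such that $\gamma+\ell\ge0$ and $d\ell$ is carried by $\{\gamma+\ell=0\}$. By the contraction principle [5, Theorem 4.2.1], $\{w^n\}$ has the good rate function $\inf\{I_X(\gamma):f(\gamma)=\psi\}$.

Let $\gamma$ be a path with $f(\gamma)=\psi$. Then $d\gamma=d\psi$ on $B$, and $d\gamma\le d\psi$ outside $B$. The measure $d\psi^\uparrow$ is carried by points where $\psi$ jumps up or has derivative $+\infty$, hence by $B$. It follows that $I_X(\gamma)\ge J(\psi)$. Equality holds for $\gamma(t)=\psi(t)-\delta\,|[0,t]\setminus B|$.

A second contraction gives the LDP for $\int_0^1w^n\,dt$. This differs from $n^{-1}\overline W_n$ by $w^n(1)/n$, so the two sequences are exponentially equivalent and obey the same LDP [5, Theorem 4.2.13]. ∎

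## 3. Most likely paths with a prescribed area

Fix $z>0$. Call a non-negative path *feasible* if its integral is $z$, and *optimal* if it also attains the infimum in (1). The following statement combines Theorems 4, 5 and 6 of [6].

**Theorem 2.** *Let Assumption 1 hold, and suppose that some feasible path has finite cost. Then an optimal path exists. For every optimal path $\psi^*$ there are times $0\le T_0<T_1\le1$ with the following properties.*

1. *$\psi^*>0$ on $(T_0,T_1)$, and $\psi^*=0$ outside $[T_0,T_1]$.*
2. *$\psi^*$ is concave on $[T_0,T_1]$. Its only possible discontinuity is an upward jump at $T_0$, which requires $\theta^\uparrow<\infty$.*
3. *Let $T_0^0$ be the supremum of the times in $(T_0,T_1]$ at which the left derivative of $\psi^*$ equals $\bar r$, with $T_0^0=T_0$ if there are none. Then $\dot\psi^*=\bar r$ on $(T_0,T_0^0)$. If $I$ is coercive, then $T_0^0=T_0$.*
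4. *If $T_0^0<T_1$, then the left derivative of $\psi^*$ at $T_1$ is $-\delta$, and there is $\lambda^*>0$ such that*
$$\nabla I(\dot\psi^*(t))=\lambda^*(T_1-t)\qquad\text{for all }t\in(T_0^0,T_1).\tag{2}$$

Where $I$ or $\psi^*$ is not differentiable, (2) means that $\lambda^*(T_1-t)\in\partial I(v)$ for both one-sided derivatives $v$ of $\psi^*$ at $t$.

We deduce Theorem 2 from an explicit solution. Suppose that $\bar r>0$. For any $r\in(0,\bar r)$, the bound $\Lambda(u)\ge ru-I(r)$ shows that $\Lambda(u)\to\infty$ as $u\to\infty$. For $h\ge0$ we may therefore define
$$\theta_h=\max\{u\ge0:\Lambda(u)\le h\},\qquad G(h)=\int_0^{\theta_h}\big(h-\Lambda(u)\big)\,du .$$
Since $\Lambda$ is convex and negative just to the right of $0$,
$$0<\theta_h\le\theta^\uparrow,\qquad \Lambda<h\ \text{ on }(0,\theta_h),\qquad \Lambda(\theta_h)=h\ \text{ unless }\theta_h=\theta^\uparrow.\tag{3}$$
In particular $G(h)>0$. On $[0,\theta_h]$ the function $\Lambda$ is finite, convex and lower semicontinuous, hence absolutely continuous.

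**Theorem 3.** *Let Assumption 1 hold and let $0<z<\bar r/2$. There are $h\ge0$ and $T\in(0,1]$ with*
$$z=T^2G(h)/\theta_h^2,\qquad h(1-T)=0.\tag{4}$$
*Fix such a pair and put $\lambda=\theta_h/T$. The optimal paths are exactly*
$$\psi^*(t)=\begin{cases}\dfrac{h-\Lambda(\lambda(T_1-t))}{\lambda},&t\in[T_0,T_1],\\[6pt]0,&\text{otherwise,}\end{cases}\tag{5}$$
*where $[T_0,T_1]$ is any subinterval of $[0,1]$ of length $T$. Moreover,*
$$I_{\overline W}(z)=2\sqrt{zG(h)}-h=\max_{k\ge0}\big\{2\sqrt{zG(k)}-k\big\}.$$

Both theorems rest on the following lemma.

**Lemma 4.** *Let $\bar r>0$ and $h\ge0$, and write $\theta=\theta_h$. For a feasible path $\psi$ with busy set $B$, put*
$$S=|B|\in(0,1],\qquad p(t)=\frac{\theta}{S}\,\big|B\cap[t,1]\big| .$$
*Then $J(\psi)\ge2\sqrt{zG(h)}-h$. Equality holds if and only if all of the following hold:*

- *(a) $\dot\psi=\Lambda'(p)$ almost everywhere on $B$;*
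- *(b) $\psi^\downarrow=0$, and $d\psi^\uparrow$ is carried by $\{t:p(t)=\theta^\uparrow\}$;*
- *(c) $z=S^2G(h)/\theta^2$ and $h(1-S)=0$.*

*Proof.* The function $p$ is Lipschitz and falls from $\theta$ to $0$, with $\dot p=-(\theta/S)1_B$ almost everywhere. For any integrable Borel function $g$ on $[0,\theta]$, the substitution $u=p(s)$ gives
$$\int_{B\cap[t,1]}g(p(s))\,ds=\frac S\theta\int_0^{p(t)}g(u)\,du.\tag{6}$$
Fubini's theorem, and (6) with $g=\Lambda$ and $t=0$, give
$$\int_{[0,1]}p\,d\psi=\frac\theta S\int_B\psi(s)\,ds=\frac{\theta z}{S},\qquad\int_B\Lambda(p)\,dt=hS-\frac{S\,G(h)}\theta .$$
Subtract the first integral from $J(\psi)$ and add the second. Since $\dot\psi=0$ almost everywhere outside $B$, completing a square yields
$$\begin{aligned}J(\psi)={}&2\sqrt{zG(h)}-h\\
&+\int_B\big[I(\dot\psi)+\Lambda(p)-p\dot\psi\big]\,dt\\
&+\int(\theta^\uparrow-p)\,d\psi^\uparrow+\int(\theta^\downarrow+p)\,d\psi^\downarrow\\
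&+\Big(\sqrt{\theta z/S}-\sqrt{S\,G(h)/\theta}\Big)^2+h(1-S).\end{aligned}\tag{7}$$
Every term after the first line is non-negative, by Fenchel's inequality and $0\le p\le\theta\le\theta^\uparrow$.

The second line vanishes exactly when $\dot\psi\in\partial\Lambda(p)$ almost everywhere on $B$. This is (a), because $\Lambda$ is differentiable at all but countably many points of $[0,\theta]$, and by (6) $p$ takes those values only on a null subset of $B$. The third line vanishes exactly under (b), and the fourth exactly under (c). ∎

**Proof of Theorem 3.**

*Solving (4).* Put $\zeta(h)=G(h)/\theta_h^2$. If $z\le\zeta(0)$, take $h=0$ and $T=\sqrt{z/\zeta(0)}$. Otherwise take $T=1$ and solve $\zeta(h)=z$ as follows.

The functions $\theta_h$ and $G(h)=\int_0^\infty(h-\Lambda)^+du$ are also defined for slightly negative $h$. They are respectively concave and convex in $h$, so $\zeta$ is continuous on $[0,\infty)$. Choose $r\in(2z,\bar r)$. Concavity of $h-\Lambda$ gives $G(h)\ge h\theta_h/2$, and Fenchel's inequality gives $r\theta_h\le h+I(r)$. Hence
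$$\zeta(h)\ge\frac r2\cdot\frac{h}{h+I(r)}>z\quad\text{for large }h,$$
and the intermediate value theorem applies. From now on write $\theta=\theta_h$, and note that $G(h)=\lambda^2z$.

*The paths (5) are optimal.* By (3), such a path is non-negative, and positive on $(T_0,T_1)$. Its integral is $G(h)/\lambda^2=z$. It has $S=T$ and $p(t)=\lambda(T_1-t)$ on $[T_0,T_1]$, so (a) and (c) hold.

If $T_1<1$, then $h=0$ and the path is continuous at $T_1$. Its singular part is therefore just the jump $(h-\Lambda(\theta))/\lambda\ge0$ at $T_0$. By (3), this jump vanishes unless $p(T_0)=\theta=\theta^\uparrow$, so (b) holds.

Thus the path attains the lower bound of Lemma 4. That bound holds with any $k\ge0$ in place of $h$, so the formula for $I_{\overline W}(z)$ also follows.

*There are no other optimal paths.* Let $\psi$ be optimal. Then it satisfies (a)–(c), and (c) gives $S=T$. Put
$$T_0=\max\{t:p(t)=\theta\},\qquad T_1=\min\{t:p(t)=0\}.$$
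On $[0,T_0)$ we have $\psi=0$ almost everywhere, hence everywhere by right-continuity. On $(T_0,1]$ we have $p<\theta^\uparrow$, so (b) makes $\psi$ absolutely continuous on $[T_0,1]$. By (a), and (6) with $g=\Lambda'$,
$$\psi(t)=\psi(1)-\Lambda(p(t))/\lambda,\qquad t\in[T_0,1].$$
Integrating over $B$ with the help of (6) gives
$$z=T\psi(1)-\frac{h\theta-G(h)}{\lambda^2}=T\Big(\psi(1)-\frac h\lambda\Big)+z.$$
Hence $\psi=(h-\Lambda(p))/\lambda$ on $[T_0,1]$.

On $(T_0,T_1)$ we have $0<p<\theta$, so $\psi>0$ there by (3). Therefore $p(t)=\lambda(T_1-t)$ on $[T_0,T_1]$, and $T_1-T_0=T$. If $T_1<1$, then $h=0$ and $\psi$ vanishes on $[T_1,1]$. So $\psi$ has the form (5). ∎

**Proof of Theorem 2.** Suppose first that $z<\bar r/2$, so that Theorem 3 applies. Parts 1 and 2 follow from (3), (5) and the convexity of $\Lambda$.

Let $v$ be a one-sided derivative of $\psi^*$ at $t\in(T_0,T_1)$. By (5), $v$ is a one-sided derivative of $\Lambda$ at $\lambda(T_1-t)$. Thus $\lambda(T_1-t)\in\partial I(v)$, which is (2) with $\lambda^*=\lambda$. The left derivative at $T_1$ is the right derivative of $\Lambda$ at $0$, namely $-\delta$. This proves part 4. Also $I(v)<\infty$, so $v\le\bar r$, with strict inequality when $I$ is coercive. Together with concavity, this proves part 3.

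Now let $z\ge\bar r/2$, so that $\bar r<\infty$. Then $\Lambda(u)\le\bar ru$ for $u\ge0$, and so $\theta^\uparrow=\infty$. A path of finite cost therefore satisfies $\psi(t)\le\max(\bar r,0)\,t$. It can be feasible only if $z=\bar r/2$, $\psi(t)=\bar rt$ on $[0,1)$, and $I(\bar r)<\infty$. A downward jump at $1$ would add cost, so the unique optimal path is $\psi^*(t)=\bar rt$. The theorem holds with $T_0=0$ and $T_0^0=T_1=1$. ∎

## 4. Examples

### 4.1. Coercive rate function: Gaussian increments

Here $\Lambda(u)=\sigma^2u^2/2-\delta u$, so $\theta_0=2\delta/\sigma^2$, $G(0)=2\delta^3/(3\sigma^4)$ and $\zeta(0)=\delta/6$. For $z\le\delta/6$ we get $h=0$ and $T=\sqrt{6z/\delta}$. For larger $z$ we get $T=1$ and $h=\Lambda(\lambda)$, and (4) reads $z=\sigma^2\lambda/3-\delta/2$. Hence
$$I_{\overline W}(z)=\begin{cases}\dfrac{4\delta}{\sigma^2}\sqrt{\dfrac{z\delta}6},&z\le\delta/6,\\[8pt]\dfrac3{2\sigma^2}\Big(z+\dfrac\delta2\Big)^2,&z\ge\delta/6,\end{cases}$$
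in agreement with [6, Proposition 2].

### 4.2. Coercive rate function: when jumps occur

By (5), the optimal path jumps exactly when $\theta^\uparrow<\infty$ and $h>\Lambda(\theta^\uparrow)$. If $\theta^\uparrow$ and $\Lambda(\theta^\uparrow)$ are both finite, this happens for all large $z$.

For D/M/1 waiting times, $\Lambda(u)=-u/\mu-\log(1-u/\alpha)$ is infinite at $\theta^\uparrow=\alpha$, so the optimal path never jumps. The numerical study in [6, §4.2] reports a jump beyond $z\approx1.67$ when $\alpha=2$ and $\mu=1$. With $T=1$, equation (4) becomes
$$z=\frac\alpha{\lambda^2}\log\frac\alpha{\alpha-\lambda}-\frac1\lambda-\frac1{2\mu}.$$
That value of $z$ corresponds to $\lambda\approx1.99$ and an initial slope near $100$. The path is steep but continuous.

### 4.3. Non-coercive rate function: M/M/1 queue lengths

Here $\Lambda(u)=\log(\alpha e^u+(1-\alpha)e^{-u})$ with $0<\alpha<1/2$, and $\bar r=1$. Since $\Lambda'<1$ everywhere, (5) gives $T_0^0=T_0$ for every $z<1/2$. This was observed numerically in [6, §4.3], where it was left undecided for $z$ near $1/2$.

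## 5. Discussion

Assumption 1 places the largest zero of $I$ below $0$. If that zero is $0$, the proof works with $\delta=0$ and $h>0$. Indeed $\Lambda(u)=o(u)$ as $u\downarrow0$, so $\zeta(h)\le h/\theta_h\to0$ as $h\downarrow0$, and (4) has a solution with $T=1$. If $I$ has both a negative and a positive zero, then small paths with several excursions cost nothing and Theorem 2 is false.

Section 3 uses no topology on path space, which matters when $\theta^\uparrow<\infty$. In that case the ramps $\min(kt,1)$, $k\ge1$, have bounded cost but no $J_1$-convergent subsequence, so $J_1$-compactness of level sets cannot supply an optimizer. The LDP then calls for a weaker topology (see [11]), but Theorems 2 and 3 hold as stated.

## References

1. V. Anantharam, How large delays build up in a GI/G/1 queue, *Queueing Systems* 5 (1989), 345–367.
2. M. Arendarczyk, K. Dębicki and M. Mandjes, On the tail asymptotics of the area swept under the Brownian storage graph, *Bernoulli* 20 (2014), 395–415.
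3. M. Bazhba, J. Blanchet, C.-H. Rhee and B. Zwart, Sample-path large deviations for unbounded additive functionals of the reflected random walk, arXiv:2003.14381.
4. J. Blanchet, P. W. Glynn and S. Meyn, Large deviations for the empirical mean of an M/M/1 queue, *Queueing Systems* 73 (2013), 425–446.
5. A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.
6. K. R. Duffy and S. P. Meyn, Most likely paths to error when estimating the mean of a reflected random walk, *Performance Evaluation* 67 (2010). Numbering follows arXiv:0906.4514.
7. K. R. Duffy and S. P. Meyn, Large deviation asymptotics for busy periods, *Stochastic Systems* 4 (2014), 300–319.
8. D. V. Lindley, The theory of queues with a single server, *Proc. Cambridge Philos. Soc.* 48 (1952), 277–289.
9. E. Perfilev and V. Wachtel, Local asymptotics for the area under the random walk excursion, arXiv:1708.06189.
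10. R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.
11. V. Vysotsky, Contraction principle for trajectories of random walks and Cramér's theorem for kernel-weighted sums, arXiv:1909.00374.
12. W. Whitt, *Stochastic-Process Limits*, Springer, 2002.
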